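\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\G}{{\cal G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\sc Lattice pion scattering lengths and\\[1mm]
Chiral Perturbation Theory:\\[1mm]
the two--loop prediction in a finite box}\\[5mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}
\noindent
I calculate to two loops in Chiral Perturbation Theory the energy of two pions at rest in a periodic box, for isospin 0 and 2, with its full dependence on $M_\pi L$. Lattice calculations extract the $S$--wave scattering lengths from this energy, and the terms omitted by L\"uscher's formula were known only to one loop. For large boxes I give the two--loop correction in closed form. It contains a logarithm of $M_\pi L$, and at $M_\pi L=3.5$ I estimate that it increases the one--loop correction by 20 to 50\%.

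\vskip 1cm

In this letter I calculate, to two loops in Chiral Perturbation Theory (CHPT) \cite{gl84}, the lowest two--pion energy of isospin $I=0,2$ in a periodic box of side $L$. This is what a lattice simulation measures when it determines the scattering length $a_0^I$. The comparison of such simulations with two--loop CHPT goes back to Colangelo \cite{col}, who set the quenched results of Fukugita et al.\ \cite{fuku} against the amplitude of Ref.~\cite{twoloop}, evaluated at the lattice quark mass. Since then the Roy equations have sharpened the prediction to about 2\% \cite{cgl}, and simulations with sea quarks of physical mass have reached errors of a few percent \cite{blum}.

One step of the comparison has remained at a lower order. L\"uscher's formula \cite{luescher} relates the energy to $a_0^I$ up to terms which decrease exponentially with $M_\pi L$, so Ref.~\cite{col} had to assume $M_\pi L\gg1$. In the chiral counting $M_\pi L$ is of order one, and such terms occur at every loop order. The two--pion energies were studied to one loop in Refs.~\cite{bg,lin}, and Bedaque, Sato and Walker--Loud \cite{bsw} isolated the exponential correction for $I=2$. Later work has included other channels, unitarization and moving frames \cite{alba,gms,smg}, always starting from the one--loop amplitude. Two--loop results in a box exist for the pion mass and decay constant \cite{ch,br}, and for the mass the second loop is a large correction to the first. To my knowledge there is none for the two--pion energy. The formula below supplies it, and reduces to the prediction used in Ref.~\cite{col} for $M_\pi L\to\infty$.

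Let me first state the result. I work in Euclidean space with dimensional regularization. The number $N$ of pions is kept arbitrary because this allows several checks; QCD has $N=3$. The isospin enters through
\begin{equation}
\eta=N\delta_{I0}\,,\qquad \gamma=2-3\eta\,,\qquad \nu=1-\eta\,,\qquad \tau=N-2+2\eta\,,
\end{equation}
and I use $\eta^2=N\eta$ freely. Let $m$ be the energy of one pion at rest {\em in the box}, $\lambda=mL$ and $v=\lambda^{-3}$. I set $m=1$ and suppress the powers of the chiral limit decay constant $F$, which only count loops. With $p=(i,\vec 0)$, $\Delta=k^2+1$, $S=1/\Delta$, $\omega^2=\vec k^2+1$ and $\int_k=v\sum_{\vec k}\int dk_0/2\pi$, the one--loop functions are
\begin{equation}
g=\int_kS\,,\quad g_2=\int_kS^2\,,\quad h=\int_k(pk)^2S\,,\quad
b=\sum_{\vec k\ne0}\frac{v}{4\omega\vec k^2}\,,\quad
b'=\sum_{\vec k\ne0}\frac{v}{16\omega\vec k^4}\,.
\end{equation}
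For three lines with $k_1+k_2+k_3=-p$ I write $\la f\ra=\int_{k_1}\int_{k_2}S_1S_2S_3f$, $y_i=2pk_i$, $y=y_1$ and $\sigma=(y_2-y_3)/2$. Further, let $Q=p+k_1$, $q=Q^2$, $w=2pQ$ and
\begin{equation}
B(Q)=\int_{k_2}S_2S_3\,,\qquad R(Q)=\int_{k_2}\sigma^2S_2S_3\,,\qquad
[f]=\int_Q\frac{f(Q)-\delta_{\vec Q,0}\,f(0)}{q^2-w^2}\,,
\end{equation}
so that $b=[1]$. Eight two--loop integrals occur:
\begin{gather}
H=\la1\ra\,,\qquad W=\la(y-1)^2\ra\,,\qquad T_n=\la y^nS_1\ra\quad(n=0,1,3)\,,\nonumber\\
T_\sigma=\la\sigma^2S_1\ra\,,\qquad U=[B]\,,\qquad U_\sigma=[R]\,.
\end{gather}
At any fixed $\lambda$, the two--pion energy $E$ is then given by
\begin{equation}
E^2-4m^2=\frac{\G}{2mL^3}\,,\qquad
\G=\frac{m^2}{F^2}\,\gamma+\frac{m^4}{F^4}\,\G_1+\frac{m^6}{F^6}\,\G_2+O\!\left(\frac{m^8}{F^8}\right),
\label{main}
\end{equation}
\begin{align}
\G_1={}&(N-1)\gamma g-\tau g_2-\tfrac12\gamma^2b+\tfrac12\gamma\nu v-2(\eta+2)(4l_1+4l_2+l_3)\,,
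\label{G1}\\[2mm]
\G_2={}&\gamma\tau U+2\gamma\nu U_\sigma-2\eta NT_0+4(N-2+\eta)T_\sigma
+\tfrac16\{2N-4+\eta(17N-14)\}T_1\nonumber\\
&+\tfrac12(N-1)\{(2-\eta)T_3-\gamma W\}+\tfrac16\{20N-18+\eta(27-26N)\}H\nonumber\\
&+(N-1)(N-2)\gamma g^2-2\{(N-2)(N-5)+2\eta(N-3)\}gg_2\nonumber\\
&+\gamma\{2-\eta-(N-2)\gamma\}gb+\tfrac12\{(N-2)(N-4)-4\eta\}g_2^2+\tfrac14\gamma^3(b^2-vb')\nonumber\\
&+v\left\{(N-1)\gamma\nu g-\tfrac12\big(\nu\tau+\gamma(N-2+\eta)\big)g_2-\tfrac34\gamma^2\nu b+\tfrac14\gamma\nu^2v\right\}\nonumber\\
&+l_1\left\{\big(48-24N+\eta(8-12N)\big)g+16(N-2)g_2-8\gamma h\right\}\nonumber\\
&+l_2\left\{\big(32-8N+\eta(8-12N)\big)g-16\eta g_2-4(N+1)\gamma h\right\}\nonumber\\
&+l_3\left\{2(\eta+2)g+4(N-2-2\eta)g_2\right\}-2\gamma v\{2(\eta+1)l_1+(\eta+3)l_2\}\nonumber\\
&+(\eta+2)(4l_1+4l_2+l_3)(2\gamma b-\nu v)+\mbox{const}\,.
\label{G2}
\end{align}
The $l_i$ are the bare couplings of Ref.~\cite{gl84}. The constant does not depend on $L$. It contains the couplings of order $p^6$ and will be absorbed in $a_0^I$, so the volume dependence requires no new parameter.

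The derivation starts, as in Ref.~\cite{luescher}, from the Bethe--Salpeter equation. A two--pion loop in the $s$ channel is singular at $E=2$ only through its mode $\vec Q=0$, whose integral over $Q_0$ is $v/(4-E^2)$. In that mode I write the rest of the integrand as $f(0)+\{f(Q)-f(0)\}$. Let $\Gamma(E)$ be the sum of the amputated graphs, with external energies $E/2$, in which only the second term is kept in every such loop. It is regular at $E=2$, and I normalize it so that $\Gamma(2)\to-32\pi a_0^I$ for $L\to\infty$. The terms with $f(0)$ form a geometric series, whose pole lies at $E^2-4=v\Gamma(E)/2$. The non--pole part of the propagator starts at two loops and can be ignored inside a loop. Since the tree graph is linear in $E^2$, to the required order
\begin{equation}
\G=\frac{\Gamma}{1-v\Gamma'/2}\,,\qquad \Gamma'=\frac{d\Gamma}{dE^2}\,,
\label{pole}
\end{equation}
with $\Gamma$ needed to two loops and $\Gamma'$ to one loop, both at $E=2$. The two inverse propagators of the loop add up to $2q+(4-E^2)/2$. For even $f$ this gives
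\begin{equation}
[qf]=\int_QS_1f-\frac v4f(0)\,,\quad\mbox{whence}\quad
[q]=g-\frac v4\,,\quad[q^2]=[w^2]=-2g\,,\quad[qw^2]=4(g+h)\,.
\label{rule}
\end{equation}

I use the sigma model parametrization. With $\rho=\vec\pi^2$, $\phi=1-\sqrt{1-\rho}$ and $\theta_{\alpha\beta}=\partial_\alpha\vec\pi\cdot\partial_\beta\vec\pi+\partial_\alpha\phi\,\partial_\beta\phi$, the Lagrangian is
\begin{equation}
{\cal L}=\tfrac12\theta_{\alpha\alpha}+M^2\phi+l_3M^4\rho-l_1(\theta_{\alpha\alpha})^2-l_2\theta_{\alpha\beta}\theta_{\alpha\beta}\,.
\end{equation}
I leave $l_1$ and $l_2$ for last. All tadpoles are summed by normal ordering, with the contractions $\pi_a\pi_b\to\hat g\delta_{ab}$ and $\partial\pi_a\partial\pi_b\to-\hat g\delta_{ab}$, where $\hat g=g/z=g-g^2+\ldots$ With $\Delta=1-\partial^2$, the terms that contribute are
\begin{equation}
\tfrac12z(\partial\vec\pi)^2+\tfrac12\tilde z\rho+\tfrac18A(\partial\rho)^2+\tfrac18\tilde A\rho^2
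+\tfrac12g\rho\,\vec\pi\cdot\Delta\vec\pi+\tfrac1{16}\rho\,\Delta\rho^2\,,
\end{equation}
\begin{align*}
z&=1+\hat g+(N+2)\hat g^2\,,\qquad A=1+(N+2)\hat g+(N+2)(N+4)\hat g^2\,,\\
\tilde z&=M^2\{1+\tfrac12(N+2)\hat g+\tfrac38(N+2)(N+4)\hat g^2\}+2l_3M^4-\hat g-2(N+2)\hat g^2\,,\\
\tilde A&=M^2\{1+\tfrac32(N+4)\hat g+\tfrac{15}8(N+4)(N+6)\hat g^2\}-8\hat g-20(N+4)\hat g^2\,.
\end{align*}
A four--pion vertex with one external leg is built from $D_i=(p+k_i)^2+1$. These satisfy $\sum D_i=\sum\Delta_i+p^2$, and on shell $D_i=\Delta_i+y_i-1$ and $\sum y_i=2$. All numerators are reduced by
\begin{gather}
\la\Delta_1\ra=g^2\,,\qquad\la\Delta_1y_1\ra=-\la\Delta_1^2\ra=2g^2\,,\qquad\la\Delta_1y_2\ra=\la\Delta_1\Delta_2\ra=0\,,\nonumber\\
\la y\ra=\tfrac23H\,,\qquad\la y^2\ra=W+\tfrac13H\,,\qquad\la\sigma^2\ra=\tfrac34W-\tfrac1{12}H\,,\label{red}\\
\int_k(2pk)^2S^2=-2g\,,\qquad T_2=\tfrac23T_1-\tfrac43H\,,\qquad\la y\sigma^2S_1\ra=\tfrac34T_3-\tfrac13T_1+\tfrac43H\,.\nonumber
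\end{gather}
The first line follows by cancelling propagators, the second by permuting them, and the third by partial integration in the energies. None of these steps uses Lorentz invariance, so they hold in the box.

The only self--energy graph left is the sunset,
\[
\Pi=-\tfrac12\la ND_1^2+2D_1D_2\ra=-\tfrac12\{(N-1)\la D_1^2\ra+\tfrac13p^4H+(3p^2-1)g^2\}\,.
\]
On shell, where $dS_1/dp^2=-yS_1^2/2$ at fixed $Q$, its value and its derivative in $p^2$ are
\begin{align}
\Pi&=2g^2-\tfrac12(N-1)W-\tfrac16H\,,\nonumber\\
\Pi'&=\tfrac14(N-1)(T_3+2W+2H)-\tfrac1{12}(N-2)T_1+\tfrac13H+\tfrac12(N-4)g^2\,.
\end{align}
I eliminate $M$ by the mass condition $z=\tilde z+\Pi$ and rescale the field by $(z+\Pi')^{-1/2}$. The four--pion vertex becomes $\delta_{ab}\delta_{cd}\{c\,((k_a+k_b)^2+r)+g\sum\Delta\}$ plus crossed terms, with the sum running over the four legs and
\begin{align}
c&=1+Ng+(N^2+N+3)g^2-2\Pi'\,,\nonumber\\
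cr&=1+(N-3)g+(N^2-7N-23)g^2-\Pi-2\Pi'-2l_3(1+5g-4l_3)\,.
\end{align}
Its direct contribution to $\Gamma$ is
\begin{equation}
\Gamma_a=(\eta+2)\{cr+(4-E^2)g\}-\eta cE^2\,.
\end{equation}

Consider next the bubbles and their chains. In a channel of even isospin $J$ and energy $E$, the vertex without the $g\sum\Delta$ term is $c\{\eta_J(r-E^2)+E^2-4+2r+\sum\Delta\}$, where $\eta_J=N\delta_{J0}$. The $t$ channel has zero energy, and there $J=1$ also occurs, with vertex $-4c\,kk'$ between the pairs $(k,-k)$ and $(k',-k')$. If $C_J$ is the $t$--channel amplitude, the $t$ and $u$ channels together contribute $2(C_0-C_2)/N+(1+\eta)C_2+\nu C_1$. The single bubbles, which carry a factor $-1/2$, give
\begin{align}
\Gamma_b={}&-\tfrac12c^2\left\{\tilde\gamma^2\big(b+(E^2-4)b'\big)+(4\tilde\gamma-2E^2)g-v(\tilde\gamma+1-E^2/4)\right\}\nonumber\\
&-c^2\left\{Nr^2g_2+4r(g+\tilde rg_2)+2(1+\eta)(2\tilde rg+\tilde r^2g_2)-\nu E^2g\right\}
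\end{align}
to first order in $E^2-4$. Here $\tilde r=r-1-E^2/4$ and $\tilde\gamma=\eta(r-E^2)+2r-2+E^2/2$, and it suffices to use $c=1+Ng$ and $r=1-3g-2l_3$. Put
\[
X=[\gamma+2q]=\gamma b+2g-v/2\,,\qquad Y=[q(\gamma+2q)]=(\gamma-4)g-\gamma v/4\,.
\]
The bubbles with one $g\sum\Delta$ vertex, and the chains of two bubbles (factor $1/4$), give respectively
\begin{align}
\Gamma_c&=-2(\eta+2)gY-4(N-2-2\eta)g^2\,,\\
\Gamma_d&=\tfrac14X(\gamma X+4Y)+\tfrac12\{(N-2)(N-4)-4\eta\}g_2^2+4\tau gg_2+(4-10\eta)g^2\,.
\end{align}

In the remaining graphs with three vertices, lines 2 and 3 join two vertices with one external leg each, of flavours $a$ and $c$. Two more lines, of flavours $b$ and $d$, join these to the third vertex. The sum over the flavours of lines 2 and 3 is $\delta_{ab}\delta_{cd}X_1+\delta_{ac}\delta_{bd}X_++\delta_{ad}\delta_{bc}X_-$, with
\begin{gather*}
X_1=ND_1^2+D_1(D_2+D_3+\tilde D_2+\tilde D_3)\,,\\
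X_+=D_2\tilde D_2+D_3\tilde D_3\,,\qquad X_-=D_2\tilde D_3+D_3\tilde D_2\,,
\end{gather*}
where $\tilde D_i=\Delta_i-y_i-1$ in the $s$ channel and $\tilde D_i=D_i$ in the $t$ channel. The $s$ channel contributes $[(\gamma+2q){\cal X}]$, where
\begin{align*}
{\cal X}&=\int_{k_2}S_2S_3(X_1+X_-+\eta X_+)\\
&=\{\tau+(2N-4)q+Nq^2-\tfrac12(1+\eta)w^2\}B+2\nu R+\{(4+2\eta)q-4\eta\}g\,.
\end{align*}
By Eqs.~(\ref{rule}) and (\ref{red}) this is
\begin{align}
\Gamma_e={}&\gamma\tau U+2\gamma\nu U_\sigma+(2N+2-4\eta)W+\{\tfrac43N-2+\eta(14-4N)\}H\nonumber\\
&-4\eta\gamma gb+\{2N-16-\eta(9N+24)\}g^2\nonumber\\
&-\tfrac12v\left\{\big((N-2)\gamma+\tau\big)g_2+\big((\eta+2)\gamma-4\big)g\right\}.
\end{align}
The $t$ and $u$ channels give
\begin{align}
\Gamma_f={}&2\Big\la S_1\Big\{\big((1+\eta)\Delta_1-\eta\big)(X_1+X_-)+\nu y(X_1-X_-)+(N-2+2\Delta_1)X_+\Big\}\Big\ra\nonumber\\
={}&-2\eta NT_0+(N-1)\big(\tfrac{10}3\eta T_1+2\nu T_3\big)+4(N-2+\eta)T_\sigma\nonumber\\
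&+\{6N-2-2\eta(N+1)\}W+\tfrac13(8N+10+6\eta)H\nonumber\\
&+16\eta gg_2+\{8N-48-\eta(6N+16)\}g^2\,.
\end{align}
The last topology joins a four--pion vertex to a six--pion vertex by three lines. For each flavour pairing, the six--pion vertex is the sum of $(k_a+k_b)^2+1$ over the three pairs. With four choices of the external leg one finds
\begin{align}
\Gamma_g={}&-2\eta\big\la D_1\{N(2\Delta_1-5)+2(2\Delta_3-5)+2(2\Delta_1-2-D_1+D_2+D_3)\}\big\ra\nonumber\\
&-4\big\la D_1\{N(2D_1+1)+2(2D_3+1)+2(D_1+2\Delta_2-2)\}\big\ra\nonumber\\
={}&8(\eta-N)W+\tfrac13\{4N-16-\eta(10N+32)\}H+\{56-4N+\eta(14N+60)\}g^2\,.
\end{align}

I now add $l_1$ and $l_2$. Their four--pion vertex vanishes for $J=1$, and for even $J$ it is $-8\{(\eta_Jl_1+l_2)P_1+(2l_1+(\eta_J+1)l_2)P_2\}$. The pair $(P_1,P_2)$ equals $(E^4/16,E^4/16)$ in the tree graph, $(1+q,1-w^2/4)$ in the $s$--channel bubble, and $(1-\Delta,(pk)^2)$ in the $t$--channel bubble. The tadpoles now also involve $\partial_0\pi_a\partial_0\pi_b\to-h\delta_{ab}$. For a pion at rest they shift $z$ by $\zeta=4l_1(Ng+2h)+4l_2(g+(N+1)h)$, which changes both $M^2$ and the residue. The six--pion terms are $-2l_1(\partial\vec\pi)^2j_\alpha j_\alpha-2l_2\,\partial_\alpha\vec\pi\cdot\partial_\beta\vec\pi\,j_\alpha j_\beta$, with $j_\alpha=\vec\pi\cdot\partial_\alpha\vec\pi$. The tree graphs, the six--pion tadpole, the $s$--channel bubble and the crossed bubbles give, line by line,
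\begin{align}
\Gamma_h={}&-\tfrac12E^4(\eta+2)(l_1+l_2)(1-2g)+(7\eta-2)\zeta\nonumber\\
&-16l_1\{(4+\eta N)g+4\eta h\}-16l_2\{(2+3\eta)g+(2+\eta(N+1))h\}\nonumber\\
&+8(\eta l_1+l_2)(X+Y)+4\{2l_1+(\eta+1)l_2\}(2\gamma b+\gamma g-4h-v)\nonumber\\
&+16l_1\{(N-2)g_2+(4-N+\eta)g+2(1+\eta)h\}\nonumber\\
&\qquad+8l_2\{(4-N+5\eta)g-2\eta g_2+(6+2\eta)h\}\,.
\end{align}
The derivative of $\Gamma_a+\Gamma_b+\Gamma_h$ is, to one loop,
\begin{equation}
\Gamma'=-\eta+\eta(1-N)g-\eta g_2-(\tfrac12-\eta)\gamma b-\tfrac12\gamma^2b'+(\tfrac18-\tfrac12\eta)v-4(\eta+2)(l_1+l_2)\,.
\end{equation}
Inserting this and $\Gamma=\Gamma_a+\dots+\Gamma_h$ into Eq.~(\ref{pole}) gives Eqs.~(\ref{G1}) and (\ref{G2}).

To renormalize the result, I denote by a bar the difference between a one--loop function and its infinite volume value. With $\kappa=1/16\pi^2$, $\lambda_n=|\vec n|\lambda$, and sums over nonzero integer vectors,
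\begin{equation}
\bar g=4\kappa\sum\frac{K_1(\lambda_n)}{\lambda_n}\,,\qquad
\bar g_2=2\kappa\sum K_0(\lambda_n)\,,\qquad
\bar h=-4\kappa\sum\frac{K_2(\lambda_n)}{\lambda_n^2}\,.
\end{equation}
For $[f]$ I use $(q^2-w^2)^{-1}=\frac12\int_{-1}^1d\beta\,\{(Q+\beta p)^2+\beta^2\}^{-2}$ and $\int_0^\infty d\beta\cosh(\beta x_0)K_0(\beta|x|)=\pi/(2|\vec x|)$. Its kernel in position space is then
\begin{equation}
\Omega(x)=\tfrac14G_C(\vec x)+\frac v8-2\kappa\sum_{{\rm all}\ \vec n}\int_1^\infty d\beta\,\cosh(\beta x_0)K_0(\beta|x+\lambda\vec n|)\,,
\label{Omega}
\end{equation}
where $G_C$ is the periodic Coulomb potential with zero mean. The term $v/8$ makes the mode $\vec Q=0$ vanish for constant $f$. In particular, with L\"uscher's constant $c_1=-2.837297$,
\begin{equation}
\bar b=b_P-2\kappa\sum\int_1^\infty d\beta\,K_0(\beta\lambda_n)\,,\qquad b_P=\frac{c_1}{16\pi\lambda}+\frac v8\,.
\end{equation}

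Let $\Lambda$ be the divergent infinite volume value of $g_2$. The infinite volume values of $g$ and $b$ are $-\Lambda-\kappa$ and $\Lambda+2\kappa$. The couplings are $l_i=\frac12\gamma_i\{\kappa(\bar l_i-1)-\Lambda\}$, with $\gamma_{1,2,3}=\frac N2-\frac76,\ \frac23,\ 1-\frac N2$ and $\bar l_i$ the usual constants at pion mass $m$. Following Refs.~\cite{luescher1,ch}, I write each two--loop integral as a sum over the periodic images of its lines. Terms in which the three images are all different are ultraviolet finite. If two coincide, those lines form an infinite volume subloop. For lines 2 and 3 it is
\begin{equation}
B=\Lambda+\bar J\,,\qquad
R=\Lambda\Big(2+\frac q3+\frac{w^2}{12}\Big)+2\kappa+\Big(q+\frac{w^2}4\Big)\Big(\frac{2\kappa}9+\frac{4+q}{3q}\bar J\Big)\,,
\label{sub23}
\end{equation}
with $\bar J=-\kappa\int_0^1d\alpha\,\ln\{1+\alpha(1-\alpha)q\}$. The same functions give the other subloops of $H$ and $W$, because $y-1=(y_1-y_2)/2-y_3/2$. In the $T$'s the subloop of lines 1 and 2, at $\Delta_3=y_3=0$, is
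\begin{equation}
\int_0^1d\alpha\,(1-\alpha)\Big\{\frac{\kappa f_0}{\chi}-2f_2(\Lambda-\kappa\ln\chi)\Big\}\,,\qquad\chi=1-2\alpha(1-\alpha)\,,
\label{sub12}
\end{equation}
where $f_k$ is the coefficient of $u^k$ in the numerator for $y=2\alpha+u$ and $\sigma=1-\alpha-u/2$. In $U_\sigma$ this subloop is $-B/4$ at $q=-2$, and in $U$ it has no ultraviolet pole. The poles of these three--propagator subloops are at most linear in $y_3$, so the point $y_3=0$ determines their contribution. Each of the eight integrals therefore has the form
\begin{equation}
{\cal I}={\cal I}_\infty+\Lambda P_{\cal I}+\bar{\cal I}\,,
\end{equation}
with $P_{\cal I}$ as in Table~\ref{tab}, taken in $d$ dimensions. This defines the finite parts $\bar{\cal I}$. Numerical methods for those of sunset type are given in Ref.~\cite{bbl}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|cc}
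${\cal I}$&$P_{\cal I}$&$d\to1$&$\kappa\bar g_2$&$\kappa\bar g$\\\hline
$H$&$3\bar g$&$3/32$&0&$3J_0$\\
$W$&$(13\bar g+20\bar h)/3$&$-21/32$&0&$32/9+5J_0/3$\\
$T_0$&$\bar g_2$&$17/256$&$J_0$&$3\pi/8$\\
$T_1$&0&$3/128$&0&$3\pi/2-3$\\
$T_3$&$-4\bar g$&$-5/32$&0&$4\pi-40/3$\\
$T_\sigma$&$(5\bar g_2-\bar g)/3$&$-1/4$&$16/9+J_0/3$&$5\pi/24-1/18$\\
$U$&$\bar b$&$-1/128$&0&$\ell_0-J_0/2$\\
$U_\sigma$&$2\bar b-\bar g/3-v/12$&0&0&$-8/9-2J_0/3$
\end{tabular}
\caption{The two--loop integrals: coefficient of the volume dependent divergence, value for $d\to1$ in units of $v^2$, and coefficients of $\kappa\bar g_2$ and $\kappa\bar g$ in the exponentially small part of $\bar{\cal I}$ at large $\lambda$. Here $J_0=2-\pi/2$, and $\ell_0$ is given in Eq.~(\ref{ell}).}
\label{tab}
\end{table}

In Eq.~(\ref{G2}) the coefficients of $\Lambda\bar g$, $\Lambda\bar g_2$, $\Lambda\bar h$, $\Lambda\bar b$ and $\Lambda v$ now all vanish. The terms independent of $L$ add up to the infinite volume amplitude. For QCD, with $x=m^2/F_\pi^2$, $\xi=\kappa x$ and $F_\pi=F(1+\xi\bar l_4+\ldots)$, the renormalized result is
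\begin{equation}
2mL^3(E^2-4m^2)=-32\pi a_0^I+x^2(1+4\xi\bar l_4)\,\bar\G_1+x^3\,\bar\G_2+O(x^4)\,.
\label{final}
\end{equation}
Here $a_0^I$ is the dimensionless two--loop scattering length of Ref.~\cite{twoloop}. Both it and $F_\pi$ are infinite volume quantities at $M_\pi=m$. One obtains $\bar\G_{1,2}$ from Eqs.~(\ref{G1}) and (\ref{G2}) by the substitutions
\begin{equation}
g\to\bar g-\kappa\,,\quad g_2\to\bar g_2\,,\quad h\to\bar h\,,\quad b\to\bar b+2\kappa\,,\quad
l_i\to\tfrac12\kappa\gamma_i(\bar l_i-1)\,,\quad{\cal I}\to\bar{\cal I}\,,
\end{equation}
dropping the terms independent of $L$.

Besides the cancellation of the divergences, I have made three checks. First, for $N=\eta=1$ and $l_i=0$ the model is the sine--Gordon theory, which has no derivative couplings when written in terms of the angle. Its graphs give $-b^2/4-g_2^2/2-U-2T_0+T_1/6+H/2$ for the terms without an explicit $v$, and so does Eq.~(\ref{G2}).

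Secondly, for $d\to1$ and $l_i=0$ only the constant mode is left, and the model describes a particle on the sphere $S^N$ in a uniform field \cite{rotor}. For a state of $n$ quanta put $s=n+N/2$, $j=I+N/2-1$ and $\epsilon=v/M$. Up to a common constant, the levels in units of $M$ are
\[
s+\epsilon\,\frac{3j^2-s^2}{16}+\epsilon^2\,\frac{s(9j^2-s^2-3)}{256}
+\epsilon^3\,\frac{102s^2j^2-5s^4-33j^4-34s^2+42j^2}{8192}+\ldots
\]
They imply $\G_2=v^2(36N^2+63N+30)/128$ for $I=2$ and $\G_2=v^2(60-48N-39N^2)/256$ for $I=0$. Equation~(\ref{G2}) reproduces both polynomials, with $g=v/2$, $g_2=v/4$, $b=b'=0$ and the values in Table~\ref{tab}.

Thirdly, the powers of $1/L$ must agree with L\"uscher's quantization condition. By Eqs.~(\ref{Omega}) and (\ref{sub23}), the power parts of $\bar U$ and $\bar U_\sigma$ are $\kappa v/24$ and $2\kappa b_P$, while $b'$ contains the constant $-\kappa/2$. The coefficient of $b_P$ in $\bar\G_2$ is then $-\gamma$ times the one--loop threshold amplitude, as required. For $N=3$ the remaining coefficient of $\kappa v$ is
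\[
\tfrac{76}3\bar l_1+\tfrac{124}3\bar l_2-\tfrac52\bar l_3+\tfrac{119}{12}\quad(I=0)\,,\qquad
-\tfrac83\bar l_1-\tfrac{20}3\bar l_2+\tfrac12\bar l_3-\tfrac1{12}\quad(I=2)\,.
\]
These are the effective range terms that follow from the one--loop scattering lengths and slopes of Ref.~\cite{gl84}.

At one loop and for $I=2$ I can also compare with Ref.~\cite{bsw}. Since $m=M_\pi(1+x\bar g/4)$, Eq.~(\ref{G1}) shifts $k\cot\delta$ by $8\pi m\{\frac92\bar g-\bar g_2-2(\bar b-b_P)\}$. This is their result, except that they have $11/3$ in place of $9/2$. The difference disappears if their tree amplitude and their kinematic prefactor are evaluated at the finite volume mass, which adds $4/3$ and $-1/2$ respectively.

Let me now evaluate the exponential terms for large $\lambda$. I keep $\bar g_2\sim e^{-\lambda}/\lambda^{1/2}$ and $\bar g\sim e^{-\lambda}/\lambda^{3/2}$, and neglect $O(\bar g\ln\lambda/\lambda)$. Only one pion line then winds around the box \cite{luescher1,ch}, and it is on shell with zero energy at the saddle point. If it is line 1, the rest of the integrand is a function $\varphi(y,\Delta_1)$ given by Eq.~(\ref{sub23}) and the numerator, with $w=y-2$ and $q=w+\Delta_1$. Expanding around $y=\Delta_1=0$,
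\[
\int S_1\varphi\to\bar g\varphi\,,\qquad
\int S_1^2\varphi\to\bar g_2\varphi+\bar g(\partial_{\Delta_1}-\partial_y^2)\varphi\,,\qquad
[\varphi]\to-\tfrac12\bar g\varphi\,.
\]
If it is line 2 or 3, the contribution is $2\bar g$ times the subloop given in and around Eq.~(\ref{sub12}). These rules produce the last two columns of Table~\ref{tab}, apart from $\ell_0$.

The exception is $U$ when line 2 or 3 winds, because the Coulomb tail of $\Omega$ makes its subloop infrared divergent. Each of the six unit vectors $n$ contributes $\int d^4x\,\Omega(x)G(x)G(x-\lambda n)$, where $G$ is the free propagator. The product of the two propagators is concentrated along the segment from $0$ to $\lambda n$, with weight $G(\lambda n)/2$ per unit length. I cut the segment at a distance $Z$ from its ends, with $1\ll Z\ll\lambda$. In the middle part $\Omega\simeq G_C/4$. The integral of $G_C$ along a full line at small distance $x_\perp$ from the axis is the Green function of the square torus, $-\frac1{2\pi}\ln\{\Gamma(\frac14)^2x_\perp/(2\sqrt\pi\lambda)\}$ by Kronecker's limit formula. Removing the ends, which give $\frac1{2\pi}\ln(2Z/x_\perp)$, leaves
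\[
\int_Z^{\lambda-Z}dx_\parallel\,G_C=\frac1{2\pi}\ln\frac{\sqrt\pi\,\lambda}{\Gamma(\frac14)^2Z}\,.
\]
Near an end, $G(x-\lambda n)\simeq G(\lambda n)e^{x_\parallel}$, and the cut is equivalent to a factor $e^{-\varepsilon x_\parallel}$ with $\varepsilon=e^{-\gamma_E}/Z$. Each end thus gives $G(\lambda n)$ times the triangle integral
\[
\kappa\int_0^1d\alpha\int_0^{1-\alpha}\frac{d\beta}{\alpha^2+\beta^2+2\varepsilon\alpha}
\;\to\;\kappa\Big(\frac\pi2\ln\frac{\sqrt2}\varepsilon-C\Big)\qquad(\varepsilon\to0)\,,
\]
where $C$ is Catalan's constant. The dependence on $Z$ cancels. Since $\bar g\simeq6G(\lambda n)$, the sum is $\kappa\bar g\,\ell_0$ with
\begin{equation}
\ell_0=\pi\ln\frac{\sqrt{2\pi}\,e^{\gamma_E}\lambda}{\Gamma(\frac14)^2}-2C\,.
\label{ell}
\end{equation}

Suppose now that the measured $E$ and $m$ are analysed with L\"uscher's condition, effective range included, and call the outcome $a_0^I+\delta a_0^I$. That condition already generates the product of the one--loop shift with $c_1/\lambda$. Subtracting this product replaces $\ell_0$ by $\ell=\ell_0-\pi c_1/2=\pi\ln\lambda-0.768$. Equation~(\ref{final}) then gives, up to $O(\bar g\ln\lambda/\lambda)$ and higher chiral orders,
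\begin{align}
\frac{32\pi}{x^2}\delta a_0^0={}&(1+4\xi\bar l_4)\big(7\bar g_2+\tfrac74\bar g\big)
-\xi\bar g_2\big(\tfrac{67}9+\tfrac{19\pi}3+\tfrac83\bar l_1-16\bar l_2+5\bar l_3\big)\nonumber\\
&+\xi\bar g\big(49\ell+\tfrac{1475}{36}-\tfrac{239\pi}6-\tfrac{16}3\bar l_1-\tfrac{64}3\bar l_2+\tfrac{45}4\bar l_3\big)\,,
\label{da0}\\[1mm]
\frac{32\pi}{x^2}\delta a_0^2={}&(1+4\xi\bar l_4)(\bar g_2-5\bar g)
-\xi\bar g_2\big(\tfrac{37}9-\tfrac{2\pi}3+\tfrac83\bar l_1-\bar l_3\big)\nonumber\\
&-\xi\bar g\big(2\ell-\tfrac{119}9+\tfrac{7\pi}3-\tfrac{20}3\bar l_1-\tfrac83\bar l_2\big)\,.
\label{da2}
\end{align}
The leading term allows one more check. It describes a pion that goes around the box and scatters once off each of the two at rest, as in the multiparticle formula of Bajnok and Janik for two--dimensional theories \cite{bj}. The coefficient of $\bar g_2$ in $32\pi\delta a_0^I$ should therefore be ${\cal A}_0^2/3+(1+3\eta){\cal A}_2^2/6$, where ${\cal A}_J$ is the amplitude of $t$--channel isospin $J$ at $t=0$, $s=u=2m^2$. With the one--loop amplitude of Ref.~\cite{gl84} this holds in both channels. The logarithm arises when the two pions rescatter after such an exchange. It is absent from the one--loop functions, and hence from the unitarized amplitudes built on them.

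To indicate the size of the effect I take $\lambda=3.5$, roughly the value for the staggered fermions of Ref.~\cite{fuku}, where $\bar g_2=0.366\kappa$ and $\bar g=0.206\kappa$. At the physical mass I use $\bar l_{1,\ldots,4}=-0.4,\ 4.3,\ 2.9,\ 4.4$ \cite{gl84,cgl}. For the lattice point I follow Ref.~\cite{col} and take $m=260$~MeV and $x=4.8$, which lowers each $\bar l_i$ by 1.24. The quantity compared in Ref.~\cite{col} is $32\pi a_0^I/x$, equal to $7$ and $-2$ at tree level. Equations~(\ref{da0}) and (\ref{da2}) shift it by the following amounts, written as one loop plus two loops:
\begin{center}
\begin{tabular}{l|cc}
&$I=0$&$I=2$\\\hline
physical mass, $\xi=0.0145$&$0.042+0.014$&$-0.010-0.002$\\
$m=260$ MeV, $\xi=0.0304$&$0.089+0.046$&$-0.020-0.007$
\end{tabular}
\end{center}
The second loop adds between a fifth and a half to the first. Most of this comes from the factor $1+4\xi\bar l_4$, that is, from the choice between $F$ and $F_\pi$ which a one--loop calculation leaves open. At the lattice point the total is about 2\% for $I=0$ and 1.4\% for $I=2$, well below the statistical errors of 16\% and 9\% in Ref.~\cite{fuku}. The neglect of these terms on the CHPT side of Ref.~\cite{col} was therefore harmless. They have to be included in a comparison at the percent level.

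Finally, let me state the limits of these results. Equation~(\ref{final}) is complete at two loops for every $\lambda$, but the expansion is useful only if $\xi$, $1/(FL)^2$ and $1/(F^2mL^3)$ are small. It refers to continuum QCD with two light flavours and infinite time extent, and says nothing about the quenching effects discussed in Refs.~\cite{col,bg}. The numbers above are estimates, because they use the large $\lambda$ expansion at a moderate $\lambda$; I have not evaluated the eight integrals numerically. With such an evaluation, Eq.~(\ref{final}) can be fitted directly to the measured energies, with both the quark mass dependence and the volume dependence known to two loops.

\begin{thebibliography}{99}

\bibitem{gl84}
J. Gasser and H. Leutwyler, Ann. Phys. (N.Y.) {\bf 158} 142 (1984).

\bibitem{col}
G. Colangelo, hep-ph/9607205.

\bibitem{fuku}
M. Fukugita, Y. Kuramashi, M. Okawa, H. Mino and A. Ukawa, Phys. Rev. D {\bf 52} 3003 (1995).

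\bibitem{twoloop}
J. Bijnens, G. Colangelo, G. Ecker, J. Gasser and M.E. Sainio, Phys. Lett. B {\bf 374} 210 (1996).

\bibitem{cgl}
G. Colangelo, J. Gasser and H. Leutwyler, Nucl. Phys. B {\bf 603} 125 (2001).

\bibitem{blum}
T. Blum et al. (RBC and UKQCD), arXiv:2301.09286.

\bibitem{luescher}
M. L\"uscher, Comm. Math. Phys. {\bf 105} 153 (1986); Nucl. Phys. B {\bf 354} 531 (1991).

\bibitem{bg}
C.W. Bernard and M.F.L. Golterman, Phys. Rev. D {\bf 53} 476 (1996).

\bibitem{lin}
C.-J.D. Lin, G. Martinelli, E. Pallante, C.T. Sachrajda and G. Villadoro, hep-lat/0211043.

\bibitem{bsw}
P.F. Bedaque, I. Sato and A. Walker-Loud, Phys. Rev. D {\bf 73} 074501 (2006).

\bibitem{alba}
M. Albaladejo et al., arXiv:1205.3582; arXiv:1307.5169.

\bibitem{gms}
A. G\'omez Nicola, R. Molina and J.A. S\'anchez, JHEP {\bf 06} 057 (2026), arXiv:2512.23462.

\bibitem{smg}
J.A. S\'anchez, R. Molina and A. G\'omez Nicola, arXiv:2611.30475.

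\bibitem{ch}
G. Colangelo and C. Haefeli, hep-lat/0602017.

\bibitem{br}
J. Bijnens and T. R\"ossler, arXiv:1411.6384.

\bibitem{luescher1}
M. L\"uscher, Comm. Math. Phys. {\bf 104} 177 (1986).

\bibitem{bbl}
J. Bijnens, E. Bostr\"om and T.A. L\"ahde, arXiv:1311.3531.

\bibitem{rotor}
H. Leutwyler, Phys. Lett. B {\bf 189} 197 (1987).

\bibitem{bj}
Z. Bajnok and R.A. Janik, arXiv:0807.0399.

\end{thebibliography}
\end{document}
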